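\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\sym}{S_\infty}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ev}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title[Counting invariant measures via random walks]
{Counting the invariant measures on an orbit\\ via random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
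Ackerman, Freer, Kwiatkowska, and Patel proved that the isomorphism class of a countable structure carries no $\sym$-invariant probability measure if the structure has nontrivial definable closure, exactly one if it is highly homogeneous, and continuum-many ergodic ones otherwise. We give a short proof of this trichotomy, including the existence theorem of Ackerman, Freer, and Patel on which it rests. The measures come from independent random walks on the structure itself, and they are distinguished by comparing two coefficients of a polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be a structure in a countable language, with underlying set $\Nats$. The group $\sym$ of permutations of $\Nats$ acts on such structures by relabeling, and the orbit of $\M$ consists of its isomorphic copies. An invariant probability measure on this orbit is thus a way to choose a copy of $\M$ at random while treating all labels alike. This paper gives an elementary proof of the theorem that counts these measures.

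\subsection{Motivation and main result}

Three examples show what can happen. A structure with a distinguished element has no invariant measure, since that element would be uniformly distributed on $\Nats$. The order $(\mathbb{Q},<)$ has just one, under which all orderings of a finite set are equally likely. The Rado graph has an ergodic one for every edge probability in $(0,1)$. Ackerman, Freer, Kwiatkowska, and Patel showed that every structure behaves like one of these.

\begin{theorem}[{\cite[Theorem~1.1]{AFKP}}]\label{main}
Every countably infinite structure $\M$ in a countable language falls under precisely one of the following cases.
\begin{itemize}
\item[($0$)] Definable closure in $\M$ is nontrivial, and the orbit of $\M$ carries no $\sym$-invariant Borel probability measure.
\item[($1$)] $\M$ is highly homogeneous, and its orbit carries exactly one $\sym$-invariant Borel probability measure.
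\item[($2^{\aleph_0}$)] The orbit of $\M$ carries continuum-many ergodic $\sym$-invariant Borel probability measures.
\end{itemize}
\end{theorem}

The difficulty lies in producing measures when definable closure is trivial. We place particles $0,1,2,\ldots$ on $\M$ independently, according to a distribution $p$ of full support. At each step, every particle at one prescribed point tosses a coin to decide whether to jump to a second point. The second point is the image of the first under an automorphism that fixes the other points of a large finite set. Any finitely many particles eventually separate, and the $\Aut(\M)$-orbit of their tuple of positions stops changing. In the limit the particles form a copy of $\M$, whose law $\mu_p$ is invariant and ergodic. If $\M$ is not highly homogeneous, then varying $p$ gives continuum-many such laws.

Beyond basic measure theory, the proof uses two classical facts: isomorphism classes are Borel, and the Hewitt--Savage zero--one law.

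\subsection{Relation to earlier work}

The proof in \cite{AFKP} passes to a canonical relational structure and an infinitary axiomatization of it. It then invokes the main construction of Ackerman, Freer, and Patel \cite{AFP}, which extends work of Petrov and Vershik \cite{PV} and yields a Borel structure on $\mathbb{R}$ whose random samples satisfy the axioms. Continuum-many measures are obtained by reweighting intervals, with an induction on multinomial sums to show that a certain polynomial is nonconstant. Case ($1$) uses Cameron's classification of highly homogeneous groups \cite{Cam}. The existence construction was later streamlined and generalized by means of inverse limits, by Ackerman, Freer, Ne\v{s}et\v{r}il, and Patel \cite{AFNP}, and by means of directed systems of measured structures \cite{AFP2}.

Several ideas below come from these papers. Sampling independent points so that every extension has a witness goes back to \cite{PV}. Alternately duplicating points and adding witnesses is the strategy of \cite{AFP}, and the space of paths of a particle is a counterpart of the inverse limit in \cite{AFNP}. The plan of reweighting to obtain a nonconstant polynomial is from \cite{AFKP}. Lemmas~\ref{none} and~\ref{unique} are the short arguments of \cite[\S4]{AFP} and \cite[\S3.1]{AFKP}, included for completeness.

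There are three simplifications. First, the walks take place inside $\M$, and each step is given by one automorphism. No change of language, axiomatization, or auxiliary structure is needed. Second, we can specify in advance a finite set on which distinct starting positions determine the outcome. This reduces the analysis of the polynomial to reading off two coefficients. Third, a count of finite subsets replaces Cameron's classification.

\section{Preliminaries}

Let $L$ be a countable language, possibly with function and constant symbols. Write $\Str_L$ for the set of $L$-structures on $\Nats$. Its Borel $\sigma$-algebra is generated by the countably many sets $\{\N : \N\models\varphi(\bi)\}$, where $\varphi$ is atomic and $\bi$ is a tuple from $\Nats$. For $\sigma\in\sym$, let $\sigma\cdot\N$ be the structure for which $\sigma\colon\N\to\sigma\cdot\N$ is an isomorphism. An \textbf{invariant measure} is a Borel probability measure $\mu$ on $\Str_L$ preserved by this action. It is \textbf{ergodic} if every Borel set $E$ with $\mu(E\mathbin{\triangle}\sigma\cdot E)=0$ for all $\sigma\in\sym$ has measure $0$ or $1$. We say that $\mu$ is \textbf{on} an orbit if that orbit has measure $1$.

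Here are the two facts that we quote.

\begin{theorem}[{Scott; see \cite[\S16.C]{Kec}}]\label{scott}
For every countable language $L$, each isomorphism class in $\Str_L$ is Borel.
\end{theorem}

\begin{theorem}[{Hewitt--Savage \cite{HS}; see \cite[Theorem~3.15]{Kal}}]\label{hs}
Under the law of an i.i.d.\ sequence, a measurable set that is invariant under all finitely supported permutations of the coordinates has probability $0$ or $1$.
\end{theorem}

Theorem~\ref{hs} also applies to a set that is invariant up to null sets, since such a set agrees almost everywhere with the union of its countably many translates.

\subsection{Equivalent tuples}

From now on, fix $\M\in\Str_L$ and put $G:=\Aut(\M)$. Tuples are finite and may be empty, maps act on them entrywise, and juxtaposition denotes concatenation. A tuple is \textbf{injective} if its entries are distinct. Tuples $\ba$ and $\bb$ are \textbf{equivalent}, written $\ba\sim\bb$, if $g(\ba)=\bb$ for some $g\in G$.

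For tuples $\bi$ and $\ba$ of the same length, let $\ev{\bi\mapsto\ba}$ be the set of $\N\in\Str_L$ that have an isomorphism to $\M$ sending $\bi$ to $\ba$. This set is Borel, by Theorem~\ref{scott} applied to $\M$ with the entries of $\ba$ named by new constants. For any isomorphism $h\colon\N\to\M$ we have
\begin{equation}\label{member}
\N\in\ev{\bi\mapsto\ba}\iff h(\bi)\sim\ba.
\end{equation}
Note also that $\sigma\cdot\ev{\bi\mapsto\ba}=\ev{\sigma(\bi)\mapsto\ba}$ for $\sigma\in\sym$. When $\bi=(0,\ldots,n-1)$, we abbreviate $\ev{\bi\mapsto\ba}$ to $\ev{\ba}$.

\subsection{Definable closure and high homogeneity}

\begin{definition}
The structure $\M$ has \textbf{trivial definable closure} if, whenever $A\subseteq\Nats$ is finite and $b\notin A$, some $g\in G$ fixes $A$ pointwise and moves $b$. It is \textbf{highly homogeneous} if, for every $n$, the group $G$ acts transitively on the $n$-element subsets of $\Nats$.
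\end{definition}

If definable closure is nontrivial, then there is an injective tuple $\ba b$ such that every automorphism fixing $\ba$ fixes $b$. For $g,g'\in G$, the equality $g(\ba)=g'(\ba)$ then implies $g(b)=g'(b)$. In other words,
\begin{equation}\label{determined}
\text{in a tuple equivalent to $\ba b$, the last entry is determined by the others.}
\end{equation}

\begin{lemma}\label{none}
If $\M$ has nontrivial definable closure, then there is no invariant measure on its orbit.
\end{lemma}

\begin{proof}
Take $\ba b$ as in \eqref{determined}. The countably many sets $\ev{\bi j\mapsto\ba b}$, with $\bi j$ injective, cover the orbit and are translates of one another. An invariant measure on the orbit would therefore give them all the same positive measure. But for fixed $\bi$, the infinitely many choices of $j$ give pairwise disjoint sets, by \eqref{member} and \eqref{determined}.
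\end{proof}

\begin{lemma}\label{count}
If $\M$ is highly homogeneous, then it has trivial definable closure.
\end{lemma}

\begin{proof}
Otherwise take $\ba b$ as in \eqref{determined}, with $\ba$ of length $k$. Every $(k+1)$-element subset of $\{0,\ldots,m-1\}$ has an enumeration equivalent to $\ba b$, and this enumeration is determined by its first $k$ entries. Hence $\binom{m}{k+1}\le m^k$, which is false for large $m$.
\end{proof}

\section{Random walks and the existence of invariant measures}\label{existence}

In this section we assume that $\M$ has trivial definable closure.

\subsection{The walks}

For each finite $B\subseteq\Nats$, choose a finite set $B^+\supseteq B$ such that, for all injective tuples $\ba,\bb$ from $B$ and all $c\in B$,
\begin{equation}\label{witness}
\ba\sim\bb\quad\Longrightarrow\quad \ba c\sim\bb d\ \text{ for some } d\in B^+.
\end{equation}
To do so, pick for each of the finitely many pairs $\ba\sim\bb$ one $g\in G$ with $g(\ba)=\bb$, and include $g(B)$ in $B^+$.

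Let $u_0,u_1,\ldots$ be a sequence in which every natural number occurs infinitely often, and let $A_0\subseteq\Nats$ be any finite set. Given the finite set $A_s$, use trivial definable closure to choose $g_s\in G$ that fixes $A_s\setminus\{u_s\}$ pointwise and moves $u_s$. Put
\[
v_s:=g_s(u_s),\qquad A_{s+1}:=\bigl(A_s\cup\{s,v_s\}\bigr)^+.
\]
The sets $A_s$ increase, and their union is $\Nats$.

Now let $p$ be a probability distribution on $\Nats$ with $p(a)>0$ for all $a$. Give each \textbf{particle} $i\in\Nats$ a starting position $x_0(i)$ with law $p$ and fair coins $\varepsilon_0(i),\varepsilon_1(i),\ldots\in\{0,1\}$, all of these being independent. Write $\omega_i$ for the starting position and coins of particle $i$, so that $\omega=(\omega_i)_{i\in\Nats}$ is an i.i.d.\ sequence. The particles move by the rule
\[
x_{s+1}(i):=
\begin{cases}
v_s & \text{if $x_s(i)=u_s$ and $\varepsilon_s(i)=1$,}\\
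x_s(i) & \text{otherwise.}
\end{cases}
\]
Since $x_s(i)\in\{x_0(i),v_0,\ldots,v_{s-1}\}$, we have $x_s(i)\in A_s$ whenever $s>x_0(i)$.

\begin{definition}
A tuple $\bi$ of particles is \textbf{settled} at time $s$ if $x_s(\bi)$ is an injective tuple from $A_s$.
\end{definition}

\begin{lemma}\label{walks}
The walks have the following properties.
\begin{itemize}
\item[(a)] If $\bi$ is settled at time $s$, then for every $t\ge s$ it is settled at time $t$, and $x_t(\bi)\sim x_s(\bi)$.
\item[(b)] Almost surely, every injective tuple is settled at some time.
\item[(c)] Almost surely, every map $x_s\colon\Nats\to\Nats$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to treat $t=s+1$. If no particle of $\bi$ jumps, then $x_{s+1}(\bi)=x_s(\bi)$. If one jumps, it goes from $u_s$ to $g_s(u_s)$, while the others remain at points of $A_s\setminus\{u_s\}$, which $g_s$ fixes. So $x_{s+1}(\bi)=g_s(x_s(\bi))$. In both cases the new tuple is equivalent to the old one and lies in $A_s\cup\{v_s\}\subseteq A_{s+1}$.

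(b) Fix $i\ne j$. The set $S:=\{s: x_s(i)=u_s\}$ depends only on $\omega_i$. It is infinite, since otherwise particle $i$ would come to rest at some point, and that point equals $u_s$ for infinitely many $s$. If $x_s(i)=x_s(j)$ for all $s\ge t$, then, as $v_s\neq u_s$, we have $\varepsilon_s(j)=\varepsilon_s(i)$ for all $s\ge t$ in $S$. For each $t$, this has probability $0$ conditionally on $\omega_i$. So almost surely the two particles are apart at arbitrarily late times, and in particular at a time $s$ when both are in $A_s$. By (a), they stay apart from then on. Almost surely this holds for all pairs, and (b) follows.

(c) Fix $s$ and $d$. The events $x_s(j)=d$, for $j\in\Nats$, are independent. Each has probability at least $2^{-s}p(d)>0$, as the particle may start at $d$ and toss $s$ zeros. So almost surely one of them occurs.
\end{proof}

\subsection{The limit structure}

Let $\Omega$ be the set of $\omega$ for which the conclusions of (b) and (c) hold. It is measurable, has probability $1$, and is invariant under permutations of the particles.

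\begin{lemma}\label{limit}
For each $\omega\in\Omega$ there is a permutation $h$ of $\Nats$ such that, for every tuple $\bi$, we have $x_s(\bi)\sim h(\bi)$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
We go back and forth. Say that $\bi$ \emph{matches} $\ba$ if, at some time $s$, the tuple $\bi$ is settled and $x_s(\bi)\sim\ba$. Both $\bi$ and $\ba$ are then injective, and by Lemma~\ref{walks}(a) every later time also has this property. The empty tuple matches itself. Suppose that $\bi$ matches $\ba$.

\emph{Forth.} Let $j\notin\bi$. By Lemma~\ref{walks}(b), we can take $s$ so large that $\bi j$ is settled and $x_s(\bi)\sim\ba$. Choose $g\in G$ sending $x_s(\bi)$ to $\ba$, and put $c:=g(x_s(j))$. Then $\bi j$ matches $\ba c$.

\emph{Back.} Let $c\notin\ba$. Take $s$ so large that $\bi$ is settled, $x_s(\bi)\sim\ba$, and $\ba c$ lies in $A_s$. The tuple $x_{s+1}(\bi)$ is equivalent to $\ba$ and lies in $A_s\cup\{v_s\}$. By \eqref{witness} there is $d\in A_{s+1}$ with $\ba c\sim x_{s+1}(\bi)\,d$, and by Lemma~\ref{walks}(c) there is $j$ with $x_{s+1}(j)=d$. Since $\ba c$ is injective, $\bi j$ is settled at time $s+1$. Thus $\bi j$ matches $\ba c$.

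Alternate the two steps, each time starting from the least number missing on the relevant side. This builds a permutation $h$ such that $\bi$ matches $h(\bi)$ for each tuple $\bi$ in the resulting chain. An arbitrary tuple has all its entries in one member of the chain, so the conclusion holds for it too.
\end{proof}

For $\omega\in\Omega$, take $h$ as in Lemma~\ref{limit} and put $\N_\omega:=h^{-1}\cdot\M$, so that $h\colon\N_\omega\to\M$ is an isomorphism. For every atomic formula $\varphi$,
\begin{equation}\label{atomic}
\N_\omega\models\varphi(\bi)\iff \M\models\varphi(x_s(\bi))\ \text{ for all sufficiently large $s$}.
\end{equation}
Hence $\N_\omega$ does not depend on the choice of $h$, and is a measurable function of $\omega$. Let $\mu_p$ be its law.

\begin{proposition}\label{exists}
The measure $\mu_p$ is an ergodic invariant measure on the orbit of $\M$.
\end{proposition}

\begin{proof}
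Every $\N_\omega$ is isomorphic to $\M$. Let $\sigma\in\sym$ permute the particles by $(\sigma\omega)_{\sigma(i)}:=\omega_i$. By \eqref{atomic}, $\N_{\sigma\omega}=\sigma\cdot\N_\omega$. As $\sigma\omega$ and $\omega$ have the same law, $\mu_p$ is invariant. The same identity shows that if a Borel set $E$ is invariant up to $\mu_p$-null sets, then $\{\omega\in\Omega:\N_\omega\in E\}$ is invariant up to null sets. So $\mu_p(E)\in\{0,1\}$ by Theorem~\ref{hs}.
\end{proof}

\section{The number of ergodic invariant measures}

It remains to decide when there is more than one invariant measure.

\subsection{Unique invariant measures}

\begin{lemma}\label{unique}
If $\M$ is highly homogeneous, then any two invariant measures on its orbit coincide.
\end{lemma}

\begin{proof}
By \eqref{member}, the distinct sets $\ev{\ba}$, for injective $n$-tuples $\ba$, form a partition $P_n$ of the orbit. By high homogeneity, each injective $n$-tuple is equivalent to a rearrangement of any other. So the permutations of $\{0,\ldots,n-1\}$ act transitively on $P_n$. Thus $P_n$ is finite, and an invariant measure on the orbit gives each cell measure $1/|P_n|$.

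Each $P_{n+1}$ refines $P_n$, and any atomic condition $\N\models\varphi(\bi)$ defines, within the orbit, a union of cells of some $P_n$. The cells and the empty set therefore form a $\pi$-system that generates the Borel subsets of the orbit. So the values on the cells determine the measure.
\end{proof}

\subsection{Continuum-many ergodic invariant measures}

We now use the freedom to choose $A_0$ and $p$.

\begin{proposition}\label{many}
If $\M$ has trivial definable closure and is not highly homogeneous, then there are continuum-many ergodic invariant measures on its orbit.
\end{proposition}

\begin{proof}
Choose finite sets $Y,Z\subseteq\Nats$ of the same size $n$ such that no automorphism maps $Y$ onto $Z$. Carry out the construction of Section~\ref{existence} with $A_0:=Y\cup Z$, using the same sequences $(u_s)$ and $(v_s)$ for every $p$. Let $E$ be the union of the sets $\ev{\ba}$ over the $n!$ enumerations $\ba$ of $Y$.

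By \eqref{member} and Lemma~\ref{limit}, for $\omega\in\Omega$ we have $\N_\omega\in E$ exactly when $Y$ has an enumeration $\ba$ such that $(x_s(0),\ldots,x_s(n-1))\sim\ba$ for all large $s$. The latter event involves only the first $n$ particles. Let $e(\br)$ be its probability given that they start at $\br=(r_0,\ldots,r_{n-1})$. This number does not depend on $p$, and
\[
\mu_p(E)=\sum_{\br\in\Nats^n}e(\br)\,p(r_0)\cdots p(r_{n-1}).
\]
Particles that start at distinct points of $A_0$ are settled at time $0$. So Lemma~\ref{walks}(a) gives
\begin{equation}\label{zero-one}
e(\br)=1\ \text{ if $\br$ enumerates $Y$},\qquad
e(\br)=0\ \text{ if $\br$ enumerates $Z$}.
\end{equation}

Fix positive constants $w_a$, for $a\notin A_0$, with sum $1$. Let $w_a$, for $a\in A_0$, be positive variables. Put $W:=1+\sum_{a\in A_0}w_a$ and $p(a):=w_a/W$ for all $a\in\Nats$. Then
\[
\mu_p(E)=\frac{Q}{W^n},\qquad\text{where}\quad
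Q:=\sum_{\br\in\Nats^n}e(\br)\,w_{r_0}\cdots w_{r_{n-1}}.
\]
Since $0\le e\le1$ and the constants are summable, $Q$ is a polynomial in the finitely many variables $w_a$, $a\in A_0$.

The monomials $\prod_{a\in Y}w_a$ and $\prod_{a\in Z}w_a$ have degree $n$, so they arise only from the enumerations of $Y$ and of $Z$, respectively. By \eqref{zero-one}, their coefficients in $Q$ are $n!$ and $0$. In $W^n$, both have coefficient $n!$. Hence $Q$ is not a constant multiple of $W^n$. Polynomials that agree on a nonempty open set are equal, so the continuous function $Q/W^n$ is nonconstant on the connected set $(0,\infty)^{A_0}$. It therefore takes continuum-many values.

Thus there are continuum-many distinct measures $\mu_p$, and by Proposition~\ref{exists} each is an ergodic invariant measure on the orbit of $\M$. There cannot be more than continuum-many such measures, because a Borel probability measure on $\Str_L$ is determined by its values on a countable generating algebra.
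\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\M$ has nontrivial definable closure, then ($0$) holds by Lemma~\ref{none}. If $\M$ is highly homogeneous, then its orbit carries an invariant measure by Lemma~\ref{count} and Proposition~\ref{exists}, and only one by Lemma~\ref{unique}, so ($1$) holds. In the remaining case, ($2^{\aleph_0}$) holds by Proposition~\ref{many}. No two cases hold together, since they give different numbers of invariant measures.
\end{proof}

\end{document}
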